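\documentclass[aps,prb,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\dc}{\mathrm{dc}}

\title{Elliptic geodesy on surfaces of revolution: A wormhole classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geodesic orbits on Flamm's paraboloid, on the Morris-Thorne (MT) wormhole and in several other geometries are known to be elliptic functions of the azimuth. We determine all surfaces of revolution with that property. Locally, their line element is $(P/Q)(du^2/Q+d\phi^2)$, where $P(u)$ and $Q(u)$ are polynomials of degree at most four. Very few orbits force this form. Two suffice if the squared radius is a meromorphic function of the azimuth along them. Three suffice if any radial coordinate whatever is elliptic along them. In a static spherically symmetric space-time, five orbits in general position suffice. None of these numbers can be lowered. We deduce that analytic, asymptotically flat, static spherical wormholes with elliptic orbits form exactly three explicit families, whose orbits we solve. They have at most three throats, and at most two if their equatorial surface is a surface of revolution in Euclidean space. Massive Ellis-Bronnikov wormholes and Damour-Solodukhin wormholes are excluded in every radial coordinate.
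\end{abstract}

\maketitle

\section{Introduction}

The search for curves that can be computed exactly has accompanied geodesy and mechanics from their beginnings. Clairaut reduced geodesics on a surface of revolution to a quadrature. Legendre, Jacobi and Weierstrass built the functions that invert the most important of those quadratures, and general relativity (GR) later gave the same functions a new field of use. Bertrand and Darboux posed the converse kind of question, asking which forces or surfaces produce orbits of a prescribed nature.\cite{Darboux}

Resca and Mecholsky\cite{RM} derived the first-order orbit equation on a general surface of revolution and solved it in elliptic functions for one surface, the wormhole of Morris and Thorne (MT). Other geometries have been solved one at a time, before and since. Here we find all the surfaces, and all the static spherically symmetric space-times, whose orbits are elliptic functions of the azimuth in some radial coordinate. We also find the exact number of orbits needed to decide the matter. We then apply those results to list all asymptotically flat wormholes of that kind.

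\section{Elliptic geodesy on surfaces of revolution}\label{surfaces}

Let $r$ be the distance from the axis and $\ell$ the arc length along a meridian of a smooth surface of revolution. With $dx=d\ell/r$, the line element is
\begin{equation}\label{line}
dl^2=d\ell^2+r^2d\phi^2=w(x)\,(dx^2+d\phi^2),\qquad w=r^2 .
\end{equation}
Our arguments are intrinsic. The metric is realized by a surface of revolution in Euclidean space wherever $|dr/d\ell|<1$, and such a realization requires $|dr/d\ell|\le1$. For a geodesic with Clairaut constant $r_t>0$, the orbit equation of Ref.~\onlinecite{RM} reads
\begin{equation}\label{orbit}
\Big(\frac{dx}{d\phi}\Big)^2=\mu w-1,\qquad \mu=\frac1{r_t^2}.
\end{equation}

By a \textit{band} we mean an open interval of $x$, with compact closure in the domain of the metric, on which $dr/dx\ne0$. It may be arbitrarily narrow. A geodesic \textit{crosses} the band if the right-hand side of \Eq{orbit} is positive throughout it. A \textit{radial coordinate} is any smooth real function $\rho(x)$ on the band with $d\rho/dx\neq0$. Along a crossing geodesic,
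\begin{equation}\label{F}
\Big(\frac{d\rho}{d\phi}\Big)^2=F(\rho)=\mu P-Q,\qquad Q=\Big(\frac{d\rho}{dx}\Big)^2,\qquad P=wQ .
\end{equation}
The functions $F$, $P$ and $Q$ transform as squares of vector components, so that $F\,\partial_\rho^2$ does not depend on the radial coordinate. Here $\partial_\rho^2$ denotes the tensor square of $\partial/\partial\rho$.

We call a band \textit{quartic} if it has a radial coordinate $u$ in which $P$ and $Q$ are real polynomials of degree at most four. Then
\begin{equation}\label{quartic}
dl^2=\frac{P(u)}{Q(u)}\bigg(\frac{du^2}{Q(u)}+d\phi^2\bigg).
\end{equation}
We call a function of $\phi$ \textit{meromorphic} if it extends meromorphically to the whole complex plane. We call it \textit{elliptic} if that extension is doubly periodic or is one of the usual degenerate cases, namely a rational function of $\phi$ or of $e^{k\phi}$ with $k\in\CC$.

On a quartic band, every orbit obeys an equation
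\begin{equation}\label{R}
\Big(\frac{du}{d\phi}\Big)^2=R(u)=c_0u^4+4c_1u^3+6c_2u^2+4c_3u+c_4 .
\end{equation}
The solution with value $u_0$ and slope $u_0'=\pm\sqrt{R(u_0)}$ at $\phi=0$ is given by the classical formula of Biermann and Weierstrass,\cite{WW,CM}
\begin{equation}\label{BW}
u(\phi)=u_0+\frac{-u_0'\,\wp'(\phi)+\frac12R'\big[\wp(\phi)-\frac1{24}R''\big]+\frac1{24}RR'''}
{2\big[\wp(\phi)-\frac1{24}R''\big]^2-\frac1{48}RR''''}.
\end{equation}
In it, $R$ and its derivatives are evaluated at $u_0$, and $\wp$ has invariants
\begin{equation}
g_2=c_0c_4-4c_1c_3+3c_2^2,\qquad g_3=c_0c_2c_4+2c_1c_2c_3-c_2^3-c_0c_3^2-c_1^2c_4 .
\end{equation}
Repeated roots of $R$ are included by continuity. Hence $u$ and $r^2=P(u)/Q(u)$ are elliptic along every crossing geodesic. Our task is the converse, with no assumption on the form of the profile. We use standard facts about Riemann surfaces and their function fields.\cite{Forster}

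One such fact concerns holomorphic sections of $T^2$, the square of the tangent bundle of a compact Riemann surface. In genus $g$ that bundle has degree $4-4g$. It has no nonzero section for $g\ge2$, and only the multiples of one section for $g=1$. On the sphere its sections are exactly $R(u)\,\partial_u^2$ with $\deg R\le4$, as the substitution $u\to1/u$ shows. Therefore:
\begin{quote}
(A) \textit{If a compact connected Riemann surface carries two linearly independent holomorphic sections of $T^2$, then it is a sphere, and all such sections are polynomials of degree at most four in one common coordinate.}
\end{quote}

Let us first attach a Riemann surface to a \textit{single orbit}. Suppose that $\rho=f(\phi)$ is meromorphic along a crossing geodesic. Let $\Gamma$ be the group of all maps $\phi\mapsto\pm\phi+c$, with $c\in\CC$, that leave $f$ unchanged. Since $f$ is not constant, the translations in $\Gamma$ form a discrete group of rank $0$, $1$ or $2$, which has index at most two in $\Gamma$. If $\Gamma$ is a translation group of rank two, $\CC/\Gamma$ is a torus. In the other five cases the quotient map is, respectively,
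\begin{equation}
\zeta=\phi,\qquad(\phi-c)^2,\qquad e^{k\phi},\qquad\cosh k(\phi-c),\qquad\wp(\phi-c),
\end{equation}
and $(d\zeta/d\phi)^2$ equals
\begin{equation}
1,\qquad4\zeta,\qquad k^2\zeta^2,\qquad k^2(\zeta^2-1),\qquad4\zeta^3-g_2\zeta-g_3 .
\end{equation}
In all six cases, $\CC/\Gamma$ is a compact Riemann surface $Y$ with at most two points removed, and $\partial_\phi^2$ descends to a section $\Theta$ of $T^2$ that is \textit{holomorphic on all of} $Y$. The functions $\rho=f$ and $F=(f')^2$ descend to $\CC/\Gamma$, where $\Theta=F\,\partial_\rho^2$.

Let $Y^\circ$ be the part of $\CC/\Gamma$ where $f$ is finite and $f'\ne0$. Its complement in $\CC/\Gamma$ is discrete. At each point of $Y^\circ$, $\rho$ is a local coordinate, so $F$ defines a germ of a function of $\rho$. Let $Z^\circ$ be the Riemann surface of all germs obtained by meromorphic continuation of $F(\rho)$ from the band over the finite $\rho$-plane, with the discrete set of zeros and poles of $F$ deleted. It is connected, and we have just described a locally biholomorphic map $Y^\circ\to Z^\circ$.

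That map is injective. If $\phi_1$ and $\phi_2$ give the same germ, then $f(\phi_1+z)$ and $f(\phi_2\pm z)$ solve the same initial value problem $d\rho/dz=\sqrt{F(\rho)}$ for one choice of sign. They coincide, so $\phi_1$ and $\phi_2$ are equivalent under $\Gamma$.

The map is also onto. Represent a germ of $Z^\circ$ on a disc $\Delta$ so small that $F\neq0$ and $z(\rho)=\int d\rho/\sqrt F$ is univalent there. Suppose that the germ at some point of $\Delta$ belongs to the image. Then the inverse of $z(\rho)$ equals $f(c\pm z)$ on an open set, hence on all of $z(\Delta)$, and the germs at all points of $\Delta$ belong to the image. The image is therefore closed as well as open, and
\begin{equation}\label{YZ}
Y^\circ\cong Z^\circ .
\end{equation}

If $f$ is elliptic, we can say more. Either no point was removed from $Y$, or $f$ and $f'$ have finite or infinite limits at the removed points. Those points correspond to $\phi\to\infty$ in the rational case and to $\mathrm{Re}\,k\phi\to\pm\infty$ in the exponential case. Thus $\rho$ and $F$ are meromorphic on all of $Y$. By \Eq{YZ}, $F$ separates the points of a generic fiber of $\rho$. Hence:
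\begin{quote}
(B) \textit{If $f$ is elliptic, then $F(\rho)$ is an algebraic function, and the field of meromorphic functions on $Y$ is $\CC(\rho,F)$.}
\end{quote}

Now consider \textit{two orbits}, with $\mu_1\ne\mu_2$, along which $r^2$ is meromorphic. We take $\rho=r^2$ as the radial coordinate. By \Eq{F},
\begin{equation}\label{ratio}
F_2(\rho)=\frac{\mu_2\rho-1}{\mu_1\rho-1}\,F_1(\rho).
\end{equation}
Multiplication by this rational function matches the continuations of $F_1$ with those of $F_2$. By \Eq{YZ}, it gives a biholomorphic map $\sigma$, preserving $\rho$, between $Y_1^\circ$ and $Y_2^\circ$ with the points over $\rho=1/\mu_1$ and $\rho=1/\mu_2$ deleted. The points of $Y_1$ where $\sigma$ is undefined form a discrete subset of $\CC/\Gamma_1$, together with at most two further points.

An injective holomorphic map from a punctured disc into a compact Riemann surface extends across the puncture. Indeed, its composition with a nonconstant meromorphic function takes each value finitely often, so it has a limit by Picard's theorem. The cluster set of the map is then finite and connected, hence a single point. We apply this first to the discrete subset, and then to the remaining points, which have become isolated. At each stage the extension remains injective, by the open mapping theorem.

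We obtain an isomorphism $\sigma:Y_1\to Y_2$. Consequently $F_1\partial_\rho^2$ and $F_2\partial_\rho^2$ are both holomorphic on $Y_1$, and they are independent by \Eq{ratio}. By (A), $Y_1$ is a sphere. Their linear combinations $P\partial_\rho^2$ and $Q\partial_\rho^2$ are thus polynomials of degree at most four in a coordinate $u$.

It remains to make $u$ \textit{real}. The band sits in the sphere as an injective arc, along which $\rho$ is a local coordinate. Since the data are real on the band, complex conjugation induces an antiholomorphic involution of the sphere that fixes this arc pointwise. An antiholomorphic involution with fixed points has the form $u\mapsto\bar u$ in a suitable coordinate. An injective continuous image of an open interval cannot fill the circle $\RR\cup\{\infty\}$, and we place an omitted point at $u=\infty$. Then $u$ is a radial coordinate, $P$ and $Q$ have real coefficients, and the band is quartic.

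Next we allow an \textit{arbitrary radial coordinate}. Then $r^2$ is an unknown function of $\rho$ and \Eq{ratio} is unavailable. With space-times in view, we treat a slightly more general situation. Let $\mathbf G=(G_1,\dots,G_d)$ be real functions of $\rho$ on the band, not all proportional to a single function. Let $\mathbf a_j\in\RR^d$ be finitely many vectors with $F_j=\mathbf a_j\cdot\mathbf G>0$. We assume that each equation $(d\rho/d\phi)^2=F_j$ has an elliptic solution, and that \textit{the vectors $\mathbf a_j$ are not contained in a union of two proper subspaces of} $\RR^d$.

By (B), the functions $\rho$ and $F_j$ generate an algebraic function field $K$. It contains every $G_i$, because the $\mathbf a_j$ span $\RR^d$. Let $X$ be its compact Riemann surface. The subfields $\CC(\rho,F_j)$ give holomorphic maps $\pi_j:X\to Y_j$. Each $\mathbf a\in\RR^d$ defines a meromorphic section $\Theta(\mathbf a)=(\mathbf a\cdot\mathbf G)\,\partial_\rho^2$ of $T^2$ on $X$. Although $\Theta(\mathbf a_j)$ is holomorphic on $Y_j$, it could acquire poles on $X$ where $\pi_j$ is ramified. We show that it does not.

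Fix $p\in X$. Let $n_j\ge1$ be the local degree of $\pi_j$ at $p$, and let $k_j\ge0$ be the order of vanishing of $F_j\partial_\rho^2$ on $Y_j$ at $\pi_j(p)$. The substitution $\zeta=\tau^n$ turns $\zeta^k\partial_\zeta^2$ into $n^{-2}\tau^{2+(k-2)n}\partial_\tau^2$. Hence
\begin{equation}\label{order}
\mathrm{ord}_p\,\Theta(\mathbf a_j)=2-(2-k_j)\,n_j .
\end{equation}
Let $\nu$ be the least of these orders, and suppose that $\nu<0$. The vectors $\mathbf a$ with $\mathrm{ord}_p\Theta(\mathbf a)>\nu$ form a proper subspace. By our assumption, the $\mathbf a_j$ of order exactly $\nu$ must span $\RR^d$. The corresponding $F_j$, together with $\rho$, therefore generate $K$. For each of these indices,
\begin{equation}
(2-k_j)\,n_j=2-\nu\ge3 .
\end{equation}
Thus $k_j$ is $0$ or $1$, and $n_j$ is $2-\nu$ or $(2-\nu)/2$. All these $n_j$ are multiples of one integer $n>1$, namely $n=2-\nu$ for odd $\nu$ and $n=(2-\nu)/2$ for even $\nu$.

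Choose a local coordinate $\tau$ at $p$ with $\rho-\rho(p)=\tau^e$, or with $1/\rho=\tau^e$ if $\rho(p)=\infty$. On $Y_j$ the function $\rho$ has local degree $e/n_j$, so $\tau^{n_j}$ is a local coordinate there. Each of the generators of $K$ just found is therefore a Laurent series in $\tau^n$, and so is every element of $K$. This is impossible, because $K$ contains a function with a simple zero at $p$.

Hence every $\Theta(\mathbf a)$ is holomorphic on $X$, and $X$ is a sphere by (A). The $F_j$ are real and analytic on the band. The band is thus an arc in $X$ fixed by complex conjugation, and the reality argument applies as before. We have proved:
\begin{quote}
(C) \textit{Under the stated assumptions, there is a radial coordinate $u$ in which every $G_i\,\partial_\rho^2$ is a real polynomial of degree at most four times $\partial_u^2$.}
\end{quote}

For a surface of revolution we take $\mathbf G=(P,Q)$ and $\mathbf a_j=(\mu_j,-1)$. Three such vectors with distinct $\mu_j$ cannot lie on two lines through the origin. Together with \Eq{BW} and the two-orbit argument, this establishes our \textit{central result}.
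\begin{quote}
\textit{For a band on a smooth surface of revolution, the following are equivalent:}

(i) \textit{the metric has the quartic form of \Eq{quartic};}

(ii) \textit{$r^2$ is an elliptic function of $\phi$ along every crossing geodesic;}

(iii) \textit{$r^2$ is a meromorphic function of $\phi$ along two crossing geodesics with different $r_t$;}

(iv) \textit{some radial coordinate is an elliptic function of $\phi$ along three crossing geodesics with different $r_t$.}
\end{quote}

The numbers two and three are \textit{optimal}. For large $\rho$, define a surface through \Eq{F} by
\begin{equation}
P=\rho^{4/3}-1,\qquad Q=\rho^{4/3}-2 .
\end{equation}
It lies in Euclidean space, since $|dr/d\ell|=2\rho^{1/3}/(3P\sqrt Q)$ tends to zero. For $\mu=1$ we have $F=1$ and $\rho=\phi$. For $\mu=2$ we have $F=\rho^{4/3}$ and $\rho=(\phi/3)^3$. Thus $\rho$ is elliptic along two orbits, and $r^2=P/Q$ is rational along the second. Along the first, however, $r^2=(\phi^{4/3}-1)/(\phi^{4/3}-2)$ has a branch point, so (ii) fails.

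The central result also gives a test that requires no geodesic at all. On a quartic band, $u(x)$ solves $(du/dx)^2=Q(u)$, so $w(x)$ is elliptic in $x$. Here and below we count $u=\infty$ as a zero of $Q$ of multiplicity $4-\deg Q$. A nonconstant solution never reaches a multiple zero of $Q$, by uniqueness for $u''=Q'(u)/2$. It reaches a simple zero with local degree exactly two. Since $w=P/Q$, we find:
\begin{quote}
(D) \textit{On a quartic band, $w$ extends to a meromorphic function of $x\in\CC$ whose poles, if any, are all double.}
\end{quote}

\section{Elliptic geodesy on wormholes in general relativity}\label{wormholes}

The MT wormhole\cite{MT} is the massless member of the family found by Ellis and Bronnikov.\cite{Ellis,Bronnikov} Its orbits have been expressed in elliptic functions by M\"uller,\cite{Muller} by Gibbons and Vyska,\cite{GV} and by Resca and Mecholsky.\cite{RM} Similar solutions exist for Flamm's paraboloid\cite{EMR} and for the conformal scalar wormholes of Barcel\'o and Visser.\cite{WGKK} For the Damour-Solodukhin wormhole,\cite{DS} Ho \textit{et al.} recently obtained the azimuth as a function of radius in terms of elliptic integrals of the third kind.\cite{Ho} We can now place all these cases in one scheme.

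A general static spherically symmetric metric may be written as
\begin{equation}\label{ST}
ds^2=-N(x)^2dt^2+w(x)\,\big(dx^2+d\theta^2+\sin^2\theta\,d\phi^2\big),\qquad w=r^2 .
\end{equation}
An equatorial geodesic has constants $E=N^2\dot t$ and $L=r^2\dot\phi$. Its tangent has squared norm $-\epsilon$, where $\epsilon=1$ for particles and $\epsilon=0$ for light. For $L\ne0$ this gives
\begin{equation}\label{STorbit}
\Big(\frac{dx}{d\phi}\Big)^2=\alpha v-\beta w-1,\qquad v=\frac{r^2}{N^2},\qquad\alpha=\frac{E^2}{L^2},\qquad\beta=\frac{\epsilon}{L^2}.
\end{equation}
Light rays obey \Eq{orbit} on the \textit{optical surface} $v\,(dx^2+d\phi^2)$. In a `splittable' space-time, where $N=1$, all orbits obey \Eq{orbit} with $\mu=\alpha-\beta$. The central result applies directly in both situations.

In general, $(d\rho/d\phi)^2=\alpha U-\beta P-Q$, where $U=vQ$, and an orbit crosses a band if this expression is positive there. We apply (C) with $\mathbf G=(U,P,Q)$ and $\mathbf a_j=(\alpha_j,-\beta_j,-1)$. If no three of the points $(\alpha_j,\beta_j)$ are collinear, a proper subspace contains at most two of the $\mathbf a_j$. Two such subspaces cannot contain five. With \Eq{BW} for the converse, we obtain a \textit{five-orbit criterion}.
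\begin{quote}
\textit{For a band of the metric in \Eq{ST}, the following are equivalent:}

(i) \textit{in some radial coordinate, $U$, $P$ and $Q$ are polynomials of degree at most four;}

(ii) \textit{$r^2$ is elliptic along every crossing time-like or null geodesic;}

(iii) \textit{some radial coordinate is elliptic along five such geodesics, no three of whose points $(\alpha,\beta)$ are collinear.}
\end{quote}

The number five is optimal as well. For large $\rho$, take
\begin{equation}
U=\rho^2,\qquad P=\rho^{4/3}-1,\qquad Q=\rho^2-2\rho^{4/3}+1 .
\end{equation}
At the corners $(\alpha,\beta)=(1,2),(2,2),(1,1),(2,1)$ of a square, $(d\rho/d\phi)^2$ equals $1$, $1+\rho^2$, $\rho^{4/3}$ and $\rho^{4/3}+\rho^2$. The solutions $\rho=\phi$, $\sinh\phi$, $(\phi/3)^3$ and $\sinh^3(\phi/3)$ are all elliptic. Yet along the first of them $r^2=P/Q$ is branched at $\phi=0$.

We turn to the global problem. By a \textit{wormhole} we mean a metric of the form of \Eq{ST} in which $r$ and $N$ are positive real-analytic functions of $\ell\in\RR$. At both ends we require that $r\to\infty$, that $|dr/d\ell|\to1$, and that $N$ tend to a positive limit. No reflection symmetry is assumed. Then $x$ covers the real line. Since $d\ln w/dx=2\,dr/d\ell$,
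\begin{equation}\label{growth}
\frac{\ln w}{|x|}\to2,\qquad\frac{\ln v}{|x|}\to2\qquad(x\to\pm\infty).
\end{equation}

Suppose that one band satisfies the five-orbit criterion. Its coordinate $u(x)$ extends to a meromorphic solution of $(du/dx)^2=Q(u)$, real on the real axis. By analyticity, $w=P(u)/Q(u)$ and $v=U(u)/Q(u)$ for all real $x$. Real M\"obius transformations of $u$ preserve this structure, and we use them to normalize the four zeros of $Q$.

Several configurations contradict \Eq{growth}. If the zeros are simple, $u(x)$ is doubly periodic. Its period lattice is invariant under conjugation, so $w$ has a real period. If there is a pair of nonreal double zeros, we may take $Q=k^2(1+u^2)^2$ and $u=\tan kx$, and $w$ is again periodic. A zero of multiplicity three or four is real and may be put at infinity. Then $u$ is a polynomial in $x$, and $w$ is rational.

Hence $Q$ has a real double zero. Putting it at infinity makes $Q$ quadratic. The leading coefficient is positive, since otherwise $u(x)$ is trigonometric. After an affine change of $u$, a shift of $x$ and, in the first case below, possibly $u\to1/u$, we are left with
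\begin{equation}\label{normal}
Q=k^2u^2,\ \ u=e^{kx};\qquad Q=k^2(u^2-1),\ \ u=\cosh kx;\qquad Q=k^2(u^2+1),\ \ u=\sinh kx,
\end{equation}
where $k>0$. At $x\to+\infty$, \Eq{growth} requires $(\deg P-2)k=(\deg U-2)k=2$. Either $k=1$ and both degrees are four, or $k=2$ and both degrees are three.

Let us introduce the real linear spaces
\begin{align}
V_{\rm I}&=\mathrm{span}\big\{e^{2x},\ e^{x},\ 1,\ e^{-x},\ e^{-2x}\big\},\\
V_{\rm II}&=\mathrm{span}\Big\{\cosh^2x,\ \cosh x,\ 1,\ \frac1{1+\cosh x}\Big\},\\
V_{\rm III}&=\mathrm{span}\Big\{\cosh^2x,\ \sinh x,\ 1,\ \frac1{\cosh^2x},\ \frac{\sinh x}{\cosh^2x}\Big\}.
\end{align}
In the first case of \Eq{normal}, $w$ and $v$ are combinations of $e^{jkx}$ with integers $|j|\le2$. They lie in $V_{\rm I}$ for $k=1$, and also for $k=2$, because \Eq{growth} removes $e^{\pm4x}$. In the second case, finiteness at $x=0$ requires $P(1)=U(1)=0$. For $k=1$, dividing a cubic by $1+u$ gives $V_{\rm II}$. For $k=2$, dividing a quadratic by $1+u$ gives combinations of $\cosh2x$, $1$ and $1/\cosh^2x$, which lie in $V_{\rm III}$. In the third case $u$ covers the real line, where a cubic $P$ would change sign. So $k=1$, and dividing a quartic by $1+u^2$ gives $V_{\rm III}$.

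Conversely, suppose that $w$ and $v$ lie in one of these spaces. The substitution $u=e^x$, $\cosh x$ or $\sinh x$ then turns \Eq{STorbit} into \Eq{R}, with $R=\alpha U-\beta P-Q$. Geodesics of an analytic metric are analytic, so \Eq{BW} holds along the entire orbit, through throats and turning points. This completes the \textit{classification}.
\begin{quote}
\textit{A wormhole satisfies the five-orbit criterion on some band if and only if, after a shift of $x$, the functions $r^2$ and $r^2/N^2$ belong to the same one of the spaces $V_{\rm I}$, $V_{\rm II}$, $V_{\rm III}$. In that case every nonradial orbit is given by \Eq{BW}, with $u=e^x$, $\cosh x$ or $\sinh x$, respectively.}
\end{quote}
Any two positive members of one space that satisfy \Eq{growth} define such a wormhole. As in the construction of MT, Einstein's equations then determine the stress-energy tensor, and no energy condition is imposed.

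Using a further shift of $x$ in the first family, we may write the three spatial geometries as
\begin{align}
\text{I:}\quad r^2&=A\cosh^2x+B\cosh x+C+D\sinh x,\label{I}\\
\text{II:}\quad r^2&=A\cosh^2x+B\cosh x+C+\frac{D}{1+\cosh x},\label{II}\\
\text{III:}\quad r^2&=A\cosh^2x+B\sinh x+C+\frac{D+H\sinh x}{\cosh^2x},\label{III}
\end{align}
with $A>0$. The MT wormhole, $r=b\cosh x$, lies in all three. Flamm's paraboloid, $r=M(1+\cosh x)$, lies in the first two. The space-times solved in Ref.~\onlinecite{WGKK} belong to the first, with $e^x$ proportional to the isotropic radius.

Elliptic orbits thus restrict the shape of a wormhole. The masses $M_\pm$ of its ends are the limits of $\frac r2[1-(dr/d\ell)^2]$. If $w=\frac14Ae^{2|x|}+\frac12B_\pm e^{|x|}+O(1)$ at the two ends, then $|dr/d\ell|=1-(B_\pm/A)e^{-|x|}+O(e^{-2|x|})$ and $M_\pm=B_\pm/(2\sqrt A)$. In the three families this gives
\begin{equation}\label{mass}
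M_\pm^{\rm I}=\frac{B\pm D}{2\sqrt A},\qquad M_\pm^{\rm II}=\frac{B}{2\sqrt A},\qquad M_\pm^{\rm III}=\pm\frac{B}{2\sqrt A}.
\end{equation}
Only the first family allows masses of different magnitudes.

We can also count \textit{throats}, or local minima of $r$. Any $n$ throats require at least $2n-1$ critical points. In family I, $e^{2x}dw/dx$ is a quartic in $e^x$, so there are at most two throats. In family II,
\begin{equation}\label{critII}
\frac{dw}{dx}=\sinh x\,\Big[2Au+B-\frac{D}{(1+u)^2}\Big].
\end{equation}
The bracket is increasing in $u$ for $D\ge0$ and strictly convex for $D<0$. It has at most two zeros with $u>1$, giving at most five critical points. In family III,
\begin{equation}\label{critIII}
(1+u^2)^2\frac{dw}{du}=(2Au+B)(1+u^2)^2+H(1-u^2)-2Du
\end{equation}
has at most five zeros. Hence \textit{a wormhole with elliptic orbits has at most three throats}. The bound is attained in family II by
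\begin{equation}
r^2=b^2+A\,\frac{(\cosh x-1)(\cosh x-5)^2}{\cosh x+1}.
\end{equation}

If the equatorial surface is a surface of revolution in Euclidean space, then $M_\pm\ge0$. In family II this means $B\ge0$. The bracket in \Eq{critII} is then positive for $D\le0$ and increasing for $D>0$, so it has at most one zero. In family III it means $B=0$. The right-hand side of \Eq{critIII} then has the positive third derivative $120Au^2+24A$, so it has at most three zeros. Hence \textit{an embedded wormhole with elliptic orbits has at most two throats}.

That bound is attained by a simple deformation of the MT wormhole within family III,
\begin{equation}\label{two}
r=b\cosh x+\frac{c}{\cosh x},\qquad N=1,\qquad b>0,\quad c\ge0 .
\end{equation}
It is embedded, because $dr/d\ell=\tanh x\,(b\cosh^2x-c)/(b\cosh^2x+c)$. For $c>b$ it has two throats of radius $2\sqrt{bc}$, separated by an equator of radius $b+c$. With $y=\cosh^2x$ and $\kappa=b/r_t$, \Eq{orbit} becomes
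\begin{equation}\label{cubic}
\Big(\frac{dy}{d\phi}\Big)^2=4\kappa^2(y-1)(y-y_+)(y-y_-),\qquad y_\pm=\bigg(\frac{r_t\pm\sqrt{r_t^2-4bc}}{2b}\bigg)^2 .
\end{equation}

When the three roots are real and ordered as $e_1>e_2\ge e_3$, the orbit that reaches infinity is
\begin{equation}\label{regular}
y=e_3+(e_1-e_3)\,\dc^2(\omega\phi\,|\,m),\qquad\omega=\kappa\sqrt{e_1-e_3},\qquad m=\frac{e_2-e_3}{e_1-e_3}.
\end{equation}
This follows from the identity $(\dc')^2=(\dc^2-1)(\dc^2-m)$ for the Jacobi function. For $c=0$ the roots are $0$, $1$ and $r_t^2/b^2$. We then recover both solutions of Ref.~\onlinecite{RM}, namely $r=r_t\,\dc(\phi\,|\,b^2/r_t^2)$ for $r_t>b$ and $r=b\,\dc(b\phi/r_t\,|\,r_t^2/b^2)$ for $r_t<b$.

Let now $c>b$. For $r_t>2\sqrt{bc}$ we have $e_1=y_+$, and \Eq{regular} describes orbits that turn back before reaching a throat. These are \textit{regular} in the terminology of Ref.~\onlinecite{RM}. For $2\sqrt{bc}<r_t<b+c$ we have $e_2=y_->e_3=1$, and \Eq{cubic} has the further solution
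\begin{equation}
\sinh x=\sqrt{y_--1}\;\sn(\omega\phi\,|\,m).
\end{equation}
These \textit{trapped} orbits oscillate between the throats and have no counterpart on the MT wormhole.

For $r_t<2\sqrt{bc}$ the roots $y_\pm$ are complex. We then set
\begin{equation}
h=\frac{\sqrt{(b+c)^2-r_t^2}}{b},\qquad m=\frac12+\frac{r_t^2-2b(b+c)}{4b^2h},\qquad\xi=2\kappa\sqrt h\,\phi .
\end{equation}
With $\sinh x=\sqrt h\,S$, \Eq{cubic} becomes $4(dS/d\xi)^2=(1+S^2)^2-4mS^2$. Hence
\begin{equation}
\sinh x=\sqrt h\;\frac{\sn(\xi\,|\,m)}{1+\cn(\xi\,|\,m)},\qquad|\xi|<2\mathrm K[m],
\end{equation}
where $\mathrm K$ is the complete elliptic integral of the first kind. These orbits, \textit{singular} in the same terminology, pass through both throats and sweep a total azimuth $2\mathrm K[m]/(\kappa\sqrt h)$.

Our results also show when no change of radial coordinate can help. Consider first the splittable power-law wormholes with $1/g_{rr}=1-(b/r)^n$ and real $n>0$. For them,
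\begin{equation}
w=b^2\cosh^{4/n}(nx/2).
\end{equation}
By (D), elliptic orbits require $j=4/n$ to be an integer. Then $w$ is entire, and all entire members of our three spaces lie in $V_{\rm I}$. The binomial expansion of $\cosh^j(2x/j)$ contains $e^{(2-4/j)x}$, so $j$ must divide four. Conversely, those values give members of $V_{\rm I}$. The orbits are thus elliptic \textit{exactly for} $n=1$, $2$ \textit{and} $4$.

The same spatial metric with $N^2=1-(b/r)^n$ describes the orbital plane of the Schwarzschild-Tangherlini black hole in $n+3$ dimensions. Its optical surface has $v=b^2\cosh^{2+4/n}(nx/2)/\sinh^2(nx/2)$, which is meromorphic only if $n$ divides four. Gibbons and Vyska list dimensions $4$, $5$ and $7$ as the only cases known to be integrable in elliptic functions.\cite{GV} By (D), that list is complete in our sense.

For the Ellis-Bronnikov wormhole of mass $M$,
\begin{equation}
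N=\exp\Big[\frac Mb\Big(\arctan\sinh x-\frac\pi2\Big)\Big],\qquad w=\frac{b^2\cosh^2x}{N^2}.
\end{equation}
Hence $d\ln v/dx=2\tanh x-4M/(b\cosh x)$, which has residue $2+4iM/b$ at $x=i\pi/2$. The logarithmic derivative of a meromorphic function has integer residues, so the optical surface violates (D) unless $M=0$. For the Damour-Solodukhin wormhole, $r=M(1+\cosh x)$ and $N^2=1-2M/r+\lambda^2$, so that
\begin{equation}
v=\frac{M^2(1+\cosh x)^3}{(1+\lambda^2)\cosh x-(1-\lambda^2)} .
\end{equation}
For $\lambda\ne0$ the denominator vanishes where $-1<\cosh x<1$. Those poles are simple, and (D) fails again. In either space-time, \textit{no radial coordinate is elliptic along even three nonradial light rays with different impact parameters}.

Several ingredients of our analysis have earlier sources. That a single algebraic equation between a meromorphic function and its derivative has genus at most one goes back to Briot, Bouquet and Hermite.\cite{Ince} Our surface $Y$ is a version of their construction, and (D) is a test in the manner of Kovalevskaya and Painlev\'e. As functions of $x$, the ratios $P/Q$ are the Darboux-Treibich-Verdier or Inozemtsev potentials and their degenerations.\cite{Inozemtsev,Veselov} Reducing a real quartic to normal form in order to list potentials is familiar from quasi-exactly solvable quantum mechanics.\cite{GKO} Vinet and Zhedanov give an algebraic mechanism that is sufficient for elliptic motion.\cite{VZ}

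The closest converse known to us is the list of one-dimensional Hamiltonians for which an integer power of the position is single-valued in the \textit{general} solution.\cite{CMV} Our criteria admit an arbitrary function of position and need only finitely many orbits. Classifications of Bertrand type\cite{Darboux,Perlick,ZKF} have a similar aim but concern a different property, the closure of bounded orbits. To our knowledge, the two-, three- and five-orbit criteria and the classification of wormholes are new.

The scope of these results should be kept in mind. They concern orbits that are single-valued functions of $\phi$ in a coordinate chosen independently of the orbit. They do not forbid expressing $\phi$ as a function of $r$ through elliptic integrals that have no such inverse, as in Refs.~\onlinecite{Ho} and \onlinecite{Alexander}. We have not decided whether `elliptic' can be weakened to `meromorphic' in the three- and five-orbit criteria.

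\section{Conclusions}

We have shown that the geodesic orbits on a surface of revolution are elliptic functions of the azimuth precisely when its metric is built from two polynomials of degree at most four, as in \Eq{quartic}. Two orbits decide the question when the squared radius is used, and three when the radial coordinate is arbitrary. Five orbits in general position decide it in a static spherically symmetric space-time. Explicit examples show that each number is optimal. Analytic, asymptotically flat wormholes with elliptic orbits form three families, all of which contain the MT wormhole and all of which are solved by \Eq{BW}. They have at most three throats, or two if embedded in Euclidean space, and both bounds are attained. A two-throat deformation of the MT wormhole has regular, singular and trapped orbits, which we have given in Jacobi functions. For massive Ellis-Bronnikov and Damour-Solodukhin wormholes, no radial coordinate yields a general solution of this kind.

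\begin{thebibliography}{99}

\bibitem{Darboux} G. Darboux, Bull. Soc. Math. France \textbf{5}, 100 (1877).

\bibitem{RM} L. G. Resca and N. A. Mecholsky, ``Geodesy on surfaces of revolution: A wormhole application,'' arXiv:2201.09237.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \textit{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Sec.~20.6.

\bibitem{CM} A. Cie\'slik and P. Mach, ``Revisiting timelike and null geodesics in the Schwarzschild spacetime: general expressions in terms of Weierstrass elliptic functions,'' arXiv:2203.12401.

\bibitem{Forster} O. Forster, \textit{Lectures on Riemann Surfaces} (Springer, 1981).

\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).

\bibitem{Ellis} H. G. Ellis, J. Math. Phys. \textbf{14}, 104 (1973).

\bibitem{Bronnikov} K. A. Bronnikov, Acta Phys. Pol. B \textbf{4}, 251 (1973).

\bibitem{Muller} T. M\"uller, Phys. Rev. D \textbf{77}, 044043 (2008).

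\bibitem{GV} G. W. Gibbons and M. Vyska, ``The application of Weierstrass elliptic functions to Schwarzschild null geodesics,'' arXiv:1110.6508.

\bibitem{EMR} R. T. Eufrasio, N. A. Mecholsky, and L. Resca, Gen. Relativ. Gravit. \textbf{50}, 159 (2018).

\bibitem{WGKK} F. Willenborg, S. Grunau, B. Kleihaus, and J. Kunz, ``Geodesic motion around traversable wormholes supported by a massless conformally-coupled scalar field,'' arXiv:1801.09769.

\bibitem{DS} T. Damour and S. N. Solodukhin, Phys. Rev. D \textbf{76}, 024016 (2007).

\bibitem{Ho} S.-C. Ho, Y.-C. Ko, T. Hsieh, and D.-S. Lee, ``Analytical solutions for timelike orbits around Damour-Solodukhin wormholes,'' arXiv:2605.22187.

\bibitem{Ince} E. L. Ince, \textit{Ordinary Differential Equations} (Dover, 1956), Chap.~XIII.

\bibitem{Inozemtsev} V. I. Inozemtsev, Lett. Math. Phys. \textbf{17}, 11 (1989).

\bibitem{Veselov} A. P. Veselov, ``On Darboux-Treibich-Verdier potentials,'' arXiv:1004.5355.

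\bibitem{GKO} A. Gonz\'alez-L\'opez, N. Kamran, and P. J. Olver, Commun. Math. Phys. \textbf{153}, 117 (1993).

\bibitem{VZ} L. Vinet and A. Zhedanov, ``Classical Heun observables and elliptic solvability,'' arXiv:2110.01153.

\bibitem{CMV} R. Conte, M. Musette, and C. Verhoeven, ``Explicit integration of the H\'enon-Heiles Hamiltonians,'' arXiv:nlin/0412057, Sec.~3.

\bibitem{Perlick} V. Perlick, Class. Quantum Grav. \textbf{9}, 1009 (1992).

\bibitem{ZKF} O. A. Zagryadskii, E. A. Kudryavtseva, and D. A. Fedoseev, ``A generalization of Bertrand's theorem to surfaces of revolution,'' arXiv:1109.0745.

\bibitem{Alexander} J. C. Alexander, J. Geom. Symmetry Phys. \textbf{8}, 1 (2006).

\end{thebibliography}

\end{document}
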